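\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NP}{\mathbb{N}\mathbb{P}}
\newcommand{\SR}{\textup{\textsc{SR}}}
\newcommand{\nSR}{\textup{\textsc{nSR}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[The complexity of super-resolution imaging]{On the complexity of super-resolution imaging in discrete tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grayscale image of a binary object records the number of black pixels in each block of a finer grid. We study the task of recovering the object from such an image and from the row and column sums of the fine grid. Alpers and Gritzmann solved this task in polynomial time for $2\times2$ blocks and conjectured that it is $\NP$-hard for larger square blocks. We prove their conjecture, even for images of one constant gray value. More generally, for every block size $k\times\ell$ and every family of admissible gray values and error intervals, we determine whether the task is polynomial-time solvable or $\NP$-complete. For square blocks of side at least five and exact data, the tractable sets of gray values are those in which every value is within three of pure white or pure black. If all gray values carry an error of $\pm\varepsilon$ and $k,\ell\geq2$, the task is $\NP$-complete for $1\leq\varepsilon\leq k\ell-2$ and tractable for all larger $\varepsilon$.
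\end{abstract}

\maketitle

\section{Introduction}
Two kinds of measurements of one object often complement each other. A coarse image tells roughly where the material is, while a few finely resolved X-rays tell exactly how much of it lies on each line. It is then natural to look for a fine image that agrees with both, and to ask how much computation this requires.

Alpers and Gritzmann \cite{AG18} introduced a discrete model for this question. An unknown binary matrix is cut into $k\times k$ blocks. The data are its row sums, its column sums, and the number of ones in each block, called the \emph{gray value} of the block. Without the gray values this is the classical problem solved by Gale \cite{Gale} and Ryser \cite{Ryser}. The main results of \cite{AG18} are a polynomial-time algorithm for $k=2$ with exact data, and $\NP$-hardness for all $k\geq2$ when some gray values are uncertain. For exact data and $k\geq3$, hardness is conjectured in \cite[Sect.~5]{AG18}, and the question is raised again in the survey \cite{AG19}. The companion paper \cite{AG17} treats upper bounds on the block sums. It shows that the bounds $0$ and $1$ give a tractable problem and that the bounds $0$ and $2$ give a hard one. All these hardness proofs use blocks whose sum is not prescribed exactly. We are not aware of any later work that settles the exact case.

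We prove the conjecture and then classify the whole model. First, among all $k\times\ell$ blocks with $k,\ell\geq2$, only the size $2\times2$ is tractable (Thm.~\ref{thm:size}). Second, we determine for each block size which sets of gray values cause hardness (Thm.~\ref{thm:gray}). This extends the algorithm of \cite{AG18} to every set of gray values for which an efficient algorithm can exist, unless $\PP=\NP$. Third, we extend the classification to arbitrary error intervals (Thm.~\ref{thm:noise}). In particular, we find the exact noise level at which the problem becomes easy again (Cor.~\ref{cor:noise}).

The problem also occurs in graph theory. There one asks for a graph with given degrees and with given numbers of edges between the classes of a vertex partition. Erd\H{o}s, Hartke, van Iersel and Mikl\'os \cite{EHIM} conjectured that this \emph{partition adjacency matrix} problem is $\NP$-complete; see also \cite{CSTW}. Our results confirm this (Cor.~\ref{cor:pam}).

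Several of our tools have a history. The algorithms apply the Gale--Ryser argument inside each block. The hardness proof forces pixels by means of row and column weights, as in the notion of additivity of Fishburn, Lagarias, Reeds and Shepp \cite{FLRS}. Related counting arguments underlie the hardness proofs for colored tomography by Chrobak and D\"urr \cite{CD} and by D\"urr, Gui\~nez and Matamala \cite{DGM}. Numerical matching, from which we reduce, was used for a different tomographic problem in \cite{BDDHKK}.

\section{Notation and Main Results}\label{sect:results}
We write $[k]:=\{1,\dots,k\}$ and $[k]_0:=\{0,\dots,k\}$, and $[a,b]$ denotes an interval of integers. We use matrix coordinates. Fix $k,\ell\in\mathbb{N}$. A \emph{pattern} is a matrix $Y\in\{0,1\}^{k\times\ell}$, and $|Y|$ is its number of ones. An \emph{image} is an $m\times n$ array $X=(X_{ij})$ of patterns, its \emph{blocks}. The blocks with a common index $i$ form a \emph{horizontal strip} of $k$ rows, and those with a common index $j$ form a \emph{vertical strip} of $\ell$ columns. Rows and columns are called \emph{lines}.

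For a fixed nonempty family $\cJ$ of nonempty intervals in $[k\ell]_0$ we consider the following problem.

\medskip
\noindent$\SR(k,\ell,\cJ)$

\smallskip
\noindent\begin{tabular}{@{\quad}lp{0.8\textwidth}}
Instance: & $m,n\in\mathbb{N}$; numbers $r_{i,s},c_{j,t}\in\mathbb{N}_0$ and intervals $J_{ij}\in\cJ$ for $i\in[m]$, $j\in[n]$, $s\in[k]$, $t\in[\ell]$.\\[0.5ex]
Task: & Find an image $X$ in which row $s$ of horizontal strip $i$ has sum $r_{i,s}$, column $t$ of vertical strip $j$ has sum $c_{j,t}$, and $|X_{ij}|\in J_{ij}$ for all $i,j$; or report that there is none.
\end{tabular}
\medskip

Membership in $\PP$ will mean that this task is solvable in polynomial time. $\NP$-completeness refers to deciding feasibility, which is clearly in $\NP$.

For $\emptyset\neq V\subseteq[k\ell]_0$ we write $\SR(k,\ell,V)$ if $\cJ$ consists of the singletons $\{\nu\}$, $\nu\in V$. We write $\SR(k,\ell)$ if $V=[k\ell]_0$. Thus $\SR(k,k)$ is the problem $\nSR(k,0)$ of \cite{AG18}. Two symmetries will be used: \emph{transposition} exchanges $k$ and $\ell$, and \emph{inversion} of zeros and ones replaces each gray value $\nu$ by $k\ell-\nu$.

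Our first result settles the conjecture.

\begin{theorem}\label{thm:size}
$\SR(k,\ell)$ is in $\PP$ if $\min\{k,\ell\}=1$ or $k=\ell=2$, and is $\NP$-complete otherwise. In particular, $\nSR(k,0)$ is $\NP$-complete for every $k\geq3$.
\end{theorem}

It is a consequence of the following classification.

\begin{theorem}\label{thm:gray}
Let $2\leq k\leq\ell$, $\emptyset\neq V\subseteq[k\ell]_0$, and $W:=V\cap[2,k\ell-2]$. Then $\SR(k,\ell,V)$ is in $\PP$ in the following cases, and is $\NP$-complete in all others.
\begin{enumerate}[(a)]
\item $k\geq3$, $W\cap[4,k\ell-4]=\emptyset$, and $a+b\leq k+1$ for all $a,b\in\{2,3\}$ with $a\in W$ and $k\ell-b\in W$.
\item $k=2$, $\ell\leq3$, and $W\neq\{2,3,4\}$.
\item $k=2$, $\ell\geq4$, and no two elements of $W$ have their difference in $[2,\ell-2]$.
\item $k=2$, $\ell=4$, and $W=\{3,5\}$.
\end{enumerate}
\end{theorem}

So for $k,\ell\geq3$ and any $\nu\in[4,k\ell-4]$, the problem is hard even if \emph{every} block has gray value $\nu$. For square blocks the maximal tractable sets $W$ are as follows.
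\[
\begin{array}{c|c|c|c}
k=2&k=3&k=4&k\geq5\\\hline
\{2\}&\{2,3\},\ \{2,7\},\ \{6,7\}&\{2,3,14\},\ \{2,13,14\}&\{2,3,k^2-3,k^2-2\}
\end{array}
\]

The hardness extends to uniqueness and counting. For $2\times2$ blocks, in contrast, uniqueness can be tested in polynomial time \cite{AG18}.

\begin{corollary}\label{cor:unique}
Let $k,\ell\geq2$ and $(k,\ell)\neq(2,2)$. Given an instance of $\SR(k,\ell)$ and a solution, it is $\NP$-complete to decide whether there is another solution. Counting the solutions is $\#\PP$-complete.
\end{corollary}

\begin{corollary}\label{cor:pam}
Given a partitioned vertex set, a degree for each vertex, and a number of edges for each class and each pair of classes, it is $\NP$-complete to decide whether a simple graph with these data exists. This holds even if all classes have at most three vertices.
\end{corollary}

We now turn to uncertain gray values. If $\min\{k,\ell\}=1$, every family $\cJ$ is tractable (see Sect.~\ref{sect:reliable}). The next theorem covers all other cases.

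\begin{theorem}\label{thm:noise}
Let $k,\ell\geq2$. Let $V:=\{\nu:\{\nu\}\in\cJ\}$, and let $\cJ'$ consist of the members of $\cJ$ with at least two elements.
\begin{enumerate}[(i)]
\item If no member of $\cJ$ has an endpoint in $[2,k\ell-2]$, then $\SR(k,\ell,\cJ)\in\PP$.
\item If some member has such an endpoint and $\cJ'$ is $\emptyset$, $\{\{0,1\}\}$ or $\{\{k\ell-1,k\ell\}\}$, then $\SR(k,\ell,\cJ)$ is in $\PP$ or $\NP$-complete according as $\SR(k,\ell,V)$ is.
\item In all other cases $\SR(k,\ell,\cJ)$ is $\NP$-complete.
\end{enumerate}
\end{theorem}

For instance, the problem $\textsc{Rec}(k,\nu,0)$ of \cite{AG17} has $\cJ=\{\{0\},[0,\nu]\}$. For $k\geq2$ it is therefore $\NP$-complete if $2\leq\nu\leq k^2-2$ and in $\PP$ otherwise. Another special case is uniform noise, described by
\[
\cJ_\varepsilon:=\{[\nu-\varepsilon,\nu+\varepsilon]\cap[k\ell]_0:\nu\in[k\ell]_0\}.
\]

\begin{corollary}\label{cor:noise}
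Let $k,\ell\geq2$. Then $\SR(k,\ell,\cJ_\varepsilon)$ is $\NP$-complete for $1\leq\varepsilon\leq k\ell-2$, even if all blocks have the same interval, and is in $\PP$ for $\varepsilon\geq k\ell-1$.
\end{corollary}

Section~\ref{sect:reliable} develops the tools and applies them to exact gray values. Section~\ref{sect:noise} treats intervals. Section~\ref{sect:final} comments on three-dimensional images and states a question that remains open.

\section{Reliable Data}\label{sect:reliable}
We begin with the algorithms. The lemmas of this section that mention $\cJ$ hold for arbitrary families, and we will use them again in Sect.~\ref{sect:noise}.

Suppose that two parallel lines of one strip have different sums. Then some perpendicular line has a one in the line of larger sum and a zero in the other. Exchanging these two entries is called a \emph{transfer}. It changes no other line sum and no block sum.

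Permuting the lines of a strip does not change any block sum either. In the algorithms we may therefore assume that
\[
r_{i,1}\geq\dots\geq r_{i,k}\qquad\text{and}\qquad c_{j,1}\geq\dots\geq c_{j,\ell}.
\]
Let $\rho_s(Y)$ and $\kappa_t(Y)$ be the numbers of ones in the first $s$ rows and in the first $t$ columns of a pattern $Y$. An image is a \emph{presolution} if it satisfies the block constraints and, for all $i,j,s,t$,
\begin{equation}\label{eq:pre}
\begin{aligned}
\sum_{j'\in[n]}\rho_s(X_{ij'})&\geq r_{i,1}+\dots+r_{i,s},&&\text{with equality for }s=k,\\
\sum_{i'\in[m]}\kappa_t(X_{i'j})&\geq c_{j,1}+\dots+c_{j,t},&&\text{with equality for }t=\ell.
\end{aligned}
\end{equation}
The \emph{staircase} $(\lambda_1,\dots,\lambda_k)$, where $\ell\geq\lambda_1\geq\dots\geq\lambda_k\geq0$, is the pattern whose row $s$ consists of $\lambda_s$ ones followed by zeros.

\begin{lemma}\label{lem:pre}
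Consider an instance of $\SR(k,\ell,\cJ)$.
\begin{enumerate}[(i)]
\item A presolution can be turned into a solution in polynomial time.
\item If there is a solution, there is a presolution all of whose blocks are staircases.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a horizontal strip whose actual row sums $r'_1,\dots,r'_k$ differ from the prescribed sums $r_1,\dots,r_k$. Let $s$ be the first index with $r'_s\neq r_s$, and let $s'$ be the first index with $r'_{s'}<r_{s'}$. By \eqref{eq:pre}, $s'$ exists, $s<s'$, and
\[
r'_s>r_s\geq r_{s'}>r'_{s'}.
\]
Apply a transfer from row $s$ to row $s'$. Only the row inequalities with index in $[s,s'-1]$ are affected, and these were strict. So we obtain a presolution in which $\sum_h|r'_h-r_h|$ is smaller by two. Repeating this corrects all row sums. The column sums are then corrected in the same way.

(ii) Replace each block of a solution by the staircase $\lambda$ that has the same row sums in sorted order. This keeps the block sum and decreases no $\rho_s$. It decreases no $\kappa_t$ either, since $\sum_s\min\{\lambda_s,t\}$ is an upper bound for the old value and equals the new one.
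\end{proof}

A family of sets is \emph{laminar} if any two members are nested or disjoint. We need the following theorem of Edmonds; see \cite[Thm.~41.11]{Schrijver}.

\begin{lemma}\label{lem:laminar}
The incidence matrix of a union of two laminar families is totally unimodular. Hence, given integer lower and upper bounds on $\sum_{e\in S}y_e$ for the sets $S$ of the two families, one can find a $0/1$-vector $y$ satisfying them, or show that none exists, in polynomial time.
\end{lemma}

If $k=1$, the blocks and rows form one laminar family of sets of pixels, and the columns form another. So $\SR(1,\ell,\cJ)\in\PP$ for every $\cJ$, and likewise for $\ell=1$. From now on let $k,\ell\geq2$.

Call a gray value $\nu$ \emph{regular} if the staircases with $\nu$ ones can be listed as $Y_0,\dots,Y_d$ in the following way. There are sets
\[
[k-1]\supseteq P_1\supseteq\dots\supseteq P_d\qquad\text{and}\qquad Q_1\subseteq\dots\subseteq Q_d\subseteq[\ell-1]
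\]
such that passing from $Y_{h-1}$ to $Y_h$ raises $\rho_s$ by one for $s\in P_h$, lowers $\kappa_t$ by one for $t\in Q_h$, and leaves the other $\rho_s$ and $\kappa_t$ unchanged. The pairs $(P_h,Q_h)$ are the \emph{steps} of $\nu$.

Call a family $\mathcal{F}$ of sets \emph{colaminar} if its subfamilies $\{F\in\mathcal{F}:s\in F\}$, one for each point $s$, form a laminar family. This holds, in particular, if $\mathcal{F}$ is a union of chains and sets from different chains are disjoint.

\begin{lemma}\label{lem:easy}
Suppose that all $\nu\in V$ are regular. Suppose further that the sets $P$ occurring in their steps form a colaminar family, and that so do the sets $Q$. Then $\SR(k,\ell,V)\in\PP$.
\end{lemma}

\begin{proof}
The equalities in \eqref{eq:pre} depend only on the gray values, and we check them first. For each block, introduce a $0/1$-variable $y_h$ for every step of its gray value. In the inequalities \eqref{eq:pre}, replace the contributions of this block by
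\begin{equation}\label{eq:steps}
\rho_s(Y_0)+\sum_{h:\,s\in P_h}y_h\qquad\text{and}\qquad\kappa_t(Y_0)-\sum_{h:\,t\in Q_h}y_h.
\end{equation}
The resulting row inequalities are bounds on sums over a laminar family of sets of variables. Indeed, different strips have disjoint variables, and within a strip we use colaminarity. The same holds for the column inequalities. So Lem.~\ref{lem:laminar} applies.

If $y=(1,\dots,1,0,\dots,0)$ with $h$ ones, then \eqref{eq:steps} gives $\rho_s(Y_h)$ and $\kappa_t(Y_h)$. Thus the system is solvable if the instance is feasible, by Lem.~\ref{lem:pre}(ii).

Conversely, take a solution of the system, and in each block move the ones of $y$ to the front. The set $\{h:s\in P_h\}$ is an initial segment of $[d]$, and $\{h:t\in Q_h\}$ is a final segment. Hence no expression in \eqref{eq:steps} decreases. We obtain a presolution, and Lem.~\ref{lem:pre}(i) gives a solution.
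\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:gray}, tractable cases]
The values $0,1,k\ell-1,k\ell$ have only one staircase each. They are regular and have no steps, so we need only consider $W$.

(a) The staircases $(1,1),(2)$ show that $2$ is regular with the step $(\{1\},\{1\})$. The staircases $(1,1,1),(2,1),(3)$ show that $3$ is regular with the steps $(\{1,2\},\{1\})$ and $(\{1\},\{1,2\})$. Inverting a staircase $Y$ with $\nu$ ones and rotating it by $180^\circ$ gives a staircase $Y^*$ with
\[
\rho_s(Y^*)=s\ell-\nu+\rho_{k-s}(Y),\qquad\kappa_t(Y^*)=tk-\nu+\kappa_{\ell-t}(Y).
\]
So $k\ell-2$ and $k\ell-3$ are regular too, with the reflected steps.

The sets $P$ thus form at most two chains. Those of a value $a\in\{2,3\}$ lie in $[1,a-1]$, and those of a value $k\ell-b$, $b\in\{2,3\}$, lie in $[k-b+1,k-1]$. These intervals are disjoint when $a+b\leq k+1$. Since $\ell\geq k$, the same argument applies to the sets $Q$.

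(b)--(d) Let $k=2$. Passing from the staircase $(\nu-t,t)$ to $(\nu-t+1,t-1)$ has $P=\{1\}$ and $Q=[t,\nu-t]$. So every $\nu$ is regular, and its sets $Q$ are the intervals $[t,t']\subseteq[\ell-1]$ with $t\leq t'$ and $t+t'=\nu$. Only these need to be checked.

In case (b) they form a proper subfamily of $\{\{1\},\{1,2\},\{2\}\}$, which is a chain or consists of two disjoint sets. In case (d) they are $\{1,2\}$ and $\{2,3\}$, and this family is colaminar.

For (c), note that two intervals whose endpoint sums differ by at most one are nested. If two intervals in $[\ell-1]$ share a point $u$, then both endpoint sums lie in $[u+1,u+\ell-1]$, so they differ by at most $\ell-2$. Now $W$ splits into clusters of one value or two consecutive values, and different clusters are at least $\ell-1$ apart. Each cluster therefore gives a chain, and sets from different chains are disjoint.

In all cases Lem.~\ref{lem:easy} applies.
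\end{proof}

\emph{Key ideas of the hardness proof.} Give each row and each column a weight, and give a pixel the sum of the weights of its two lines. The total weight of the ones of an image is determined by its line sums. Hence suitable line sums force every block to be as heavy as its constraint allows. For example, let $k=\ell=3$, and give the pixel $(s,t)$ of each block the weight $-s-t$. The heaviest patterns with four ones are
\[
\begin{pmatrix}1&1&1\\1&0&0\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\1&1&0\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\1&0&0\\1&0&0\end{pmatrix}.
\]
They behave like the colors in $3$-color tomography, which is $\NP$-hard \cite{DGM}. Encodings of colors by blocks appear in \cite{AG17,DGM}.

Such triple ties are not always available, so we work with ties that let a one move between just two columns. Three ties that form a triangle leave a vertical strip with a binary choice. Slight changes of the weights from strip to strip then freeze all blocks except three in each vertical strip. To reach all hard cases, we must also allow neighboring columns to be merged.

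We now make this precise. A \emph{grouping} is a partition of $[\ell]$ into intervals $A_1,\dots,A_\gamma$, the \emph{groups}, listed from left to right. Let $g(t)$ be the index of the group containing $t$, and put $g(0):=0$ and $o_\alpha:=\min A_\alpha-1$. The \emph{breakpoints} are $0$ and the numbers $\max A_\alpha$. The \emph{signature} of a pattern is the vector in $\mathbb{Z}^k\times\mathbb{Z}^\gamma$ that lists its numbers of ones in each row and in each group of columns.

For $p\in\mathbb{R}^k$ and $q\in\mathbb{R}^\gamma$, the pixel $(s,t)$ has weight $p_s+q_{g(t)}$. The weight of a pattern is the inner product of $(p,q)$ with its signature. Put $q^0:=(-1,\dots,-\gamma)$. Let $e_1,\dots,e_k$ and $u_1,\dots,u_\gamma$ be the unit vectors of $\mathbb{Z}^k$ and $\mathbb{Z}^\gamma$, and put $u_0:=0$.

We say that $\alpha\in[\gamma]$ is \emph{linked} to $\beta\in[\gamma]_0\setminus\{\alpha\}$ if there are $J\in\cJ$ and $p\in\mathbb{R}^k$ with the following property. For the weights $(p,q^0)$, the signatures of the heaviest patterns $Y$ with $|Y|\in J$ are exactly
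\[
z+x\,(d,\,u_\alpha-u_\beta),\qquad x\in[T]_0,
\]
for some $z$, some $T\geq1$, and some $d\in\mathbb{Z}^k$ with first coordinate $1$. Links to $0$ will be needed only in Sect.~\ref{sect:noise}.

\begin{lemma}\label{lem:link}
Let $\alpha,\beta\in[\gamma]$ be distinct, let $x$ be an integer, and let the $\mu_s$ be breakpoints.
\begin{enumerate}[(i)]
\item If $\nu=o_\alpha+o_\beta+x+\mu_3+\dots+\mu_k$ with $0<x<|A_\alpha|+|A_\beta|$, and $\nu$ is an endpoint of some $J\in\cJ$, then $\alpha$ is linked to $\beta$.
\item If $\nu=o_\alpha+x+\mu_2+\dots+\mu_k$ with $0<x\leq|A_\alpha|$, and some $J\in\cJ$ contains $\nu-1$ and $\nu$, then $\alpha$ is linked to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $p_1:=\alpha$, $p_2:=\beta$, and $p_s:=g(\mu_s)+\frac12$ for $s\geq3$. The rows then contain $o_\alpha,o_\beta,\mu_3,\dots,\mu_k$ pixels of positive weight. The pixels of weight zero form the set $(\{1\}\times A_\alpha)\cup(\{2\}\times A_\beta)$. So the heaviest patterns with $\nu$ ones consist of all positive pixels and any $x$ pixels of weight zero. The number of the latter in row $1$ ranges over
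\[
[\max\{0,x-|A_\beta|\},\ \min\{x,|A_\alpha|\}],
\]
which has at least two elements. Hence the signatures have the required form, with $d=e_1-e_2$.

It remains to exclude other block sums. If $\nu=\max J$, add $1$ to all $p_s$. Then more than $\nu$ pixels are positive, so a heaviest pattern with $|Y|\in J$ has exactly $\nu$ ones. Otherwise $\nu=\min J$, and we subtract $1$ from all $p_s$. Then fewer than $\nu$ pixels are nonnegative, with the same conclusion. Neither change affects comparisons between patterns with $\nu$ ones.

(ii) Put $p_1:=\alpha$ and $p_s:=g(\mu_s)+\frac12$ for $s\geq2$. There are $\nu-x$ positive pixels, and the pixels of weight zero form the set $\{1\}\times A_\alpha$. The heaviest patterns with $|Y|\in J$ consist of all positive pixels and $x'$ pixels of weight zero, where $x'\in[0,|A_\alpha|]$ and $\nu-x+x'\in J$. These $x'$ form an interval containing $x-1$ and $x$. So we can take $d=e_1$.
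\end{proof}

We reduce from the following problem.

\medskip
\noindent\textsc{Numerical Matching}

\smallskip
\noindent\begin{tabular}{@{\quad}lp{0.8\textwidth}}
Instance: & Three lists of $N$ integers each.\\[0.5ex]
Task: & Decide whether the entries can be partitioned into $N$ triples $(w_1,w_2,w_3)$ with $w_\tau$ from list $\tau$ and $w_1+w_2=w_3$.
\end{tabular}
\medskip

This is the $\NP$-complete problem \textsc{Numerical 3-Dimensional Matching} \cite[SP16]{GJ}, with each entry of the third list subtracted from the target sum.

\begin{lemma}\label{lem:triangle}
Suppose that, for some grouping, there are distinct $\alpha_1,\alpha_2\in[\gamma]$ and $\alpha_3\in[\gamma]_0$ such that $\alpha_1$ is linked to $\alpha_2$, $\alpha_2$ to $\alpha_3$, and $\alpha_1$ to $\alpha_3$. Then $\SR(k,\ell,\cJ)$ is $\NP$-complete.
\end{lemma}

\begin{proof}
Number the three links $\tau=1,2,3$ in the order given, and denote their data by $J_\tau,p_\tau,z_\tau,T_\tau,d_\tau$. Put
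\[
h_1:=u_{\alpha_1}-u_{\alpha_2},\qquad h_2:=u_{\alpha_2}-u_{\alpha_3},\qquad h_3:=h_1+h_2.
\]
The vectors $h_1,h_2$ are linearly independent. Let $\delta_\tau:=\langle q^0,h_\tau\rangle$, so that $\delta_1+\delta_2=\delta_3$. The signatures $z_\tau$ and $z_\tau+(d_\tau,h_\tau)$ have equal weight, whence $\langle p_\tau,d_\tau\rangle=-\delta_\tau$.

Take an instance of \textsc{Numerical Matching}. Let $\Omega_\tau$ be the set of numbers in list $\tau$, and let $\omega_\tau(w)$ be the multiplicity of $w$ in that list. Let $\cT$ be the list of all $\theta=(w_1,w_2,w_3)\in\Omega_1\times\Omega_2\times\Omega_3$ with $w_1+w_2=w_3$, each repeated $\min_\tau\omega_\tau(w_\tau)$ times. A \emph{matching} is a sublist of $\cT$ in which each $w\in\Omega_\tau$ occurs exactly $\omega_\tau(w)$ times as coordinate $\tau$, for each $\tau$. The instance asks whether a matching exists.

Let $N_\tau(w)$ be the number of members of $\cT$ with $w_\tau=w$. We may assume that $N_\tau(w)\geq\omega_\tau(w)$ for all $\tau,w$, and that the totals of the first two lists add up to the total of the third. Otherwise there is no matching.

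Our image has a horizontal strip for each pair $i=(\tau,w)$ with $w\in\Omega_\tau$, and a vertical strip for each member $\theta$ of $\cT$. All blocks of the strip $(\tau,w)$ receive the interval $J_\tau$. For the block in the strips $i=(\tau,w)$ and $\theta=(w_1,w_2,w_3)$ define
\[
\sigma(i,\theta)=(\sigma'(i,\theta),\sigma''(i,\theta)):=
\begin{cases}z_\tau&\text{if }w_\tau\leq w,\\ z_\tau+T_\tau(d_\tau,h_\tau)&\text{if }w_\tau>w,\end{cases}
\]
where $\sigma'\in\mathbb{Z}^k$ and $\sigma''\in\mathbb{Z}^\gamma$. The block is \emph{free} if $w_\tau=w$. Thus each vertical strip has exactly three free blocks, one for each $\tau$, and the strip $(\tau,w)$ has $N_\tau(w)$ free blocks. Put
\[
f(1,w):=\omega_1(w),\qquad f(2,w):=\omega_2(w),\qquad f(3,w):=N_3(w)-\omega_3(w).
\]
We prescribe the vector $r_i$ of row sums and the vector $\bar c_\theta$ of group sums by
\begin{equation}\label{eq:sums}
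r_i:=\sum_\theta\sigma'(i,\theta)+f(i)\,d_\tau,\qquad
\bar c_\theta:=\sum_i\sigma''(i,\theta)+h_3.
\end{equation}
Each of these vectors is nonnegative, since it is obtained from a sum of signatures of patterns. Here we use $T_\tau\geq1$ and $0\leq f(\tau,w)\leq N_\tau(w)$. The column sums are obtained by splitting each group sum as evenly as possible among the columns of the group. This construction takes polynomial time.

For the analysis only, give the strips $i=(\tau,w)$ and $\theta$ the weights
\[
p_i:=p_\tau-\eta w\,e_1,\qquad q_\theta:=q^0+\eta(w_3u_{\alpha_1}+w_2u_{\alpha_2}).
\]
Call a pattern $Y$ \emph{optimal} for the block $(i,\theta)$ if it is heaviest for $(p_i,q_\theta)$ subject to $|Y|\in J_\tau$. We choose $\eta>0$ so small that all optimal patterns are also heaviest for $\eta=0$. Since $w_3-w_2=w_1$, we have
\begin{equation}\label{eq:slopes}
\langle p_i,d_\tau\rangle=-\delta_\tau-\eta w,\qquad\langle q_\theta,h_\tau\rangle=\delta_\tau+\eta w_\tau.
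\end{equation}

\textbf{Claim 1:} The optimal patterns of a block that is not free have signature $\sigma(i,\theta)$. Those of a free block have the signatures $\sigma(i,\theta)+x(d_\tau,h_\tau)$, $x\in[T_\tau]_0$.

Indeed, by \eqref{eq:slopes}, adding $(d_\tau,h_\tau)$ to a signature changes its weight by $\eta(w_\tau-w)$.

\textbf{Claim 2:} In a solution, every block is optimal.

Let $M$ be the sum of the weights of the signatures $\sigma(i,\theta)$ over all blocks. By Claim~1, $M$ is the sum of the optimal weights. The total weight of a solution is $\sum_i\langle p_i,r_i\rangle+\sum_\theta\langle q_\theta,\bar c_\theta\rangle$. By \eqref{eq:sums} and \eqref{eq:slopes} this equals
\begin{align*}
&M-\sum_{(\tau,w)}f(\tau,w)(\delta_\tau+\eta w)+\sum_{w\in\Omega_3}N_3(w)(\delta_3+\eta w)\\
&\qquad=M+\sum_{w\in\Omega_3}\omega_3(w)(\delta_3+\eta w)-\sum_{\tau=1}^2\sum_{w\in\Omega_\tau}\omega_\tau(w)(\delta_\tau+\eta w)=M.
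\end{align*}
The last step uses $\delta_1+\delta_2=\delta_3$ and our assumption on the totals of the lists. No block exceeds its optimal weight, so every block attains it.

\textbf{Claim 3:} A solution yields a matching.

Let $x_1,x_2,x_3\geq0$ be the parameters from Claim~1 of the three free blocks of a vertical strip. Its group sums give $x_1h_1+x_2h_2+x_3h_3=h_3$, that is, $x_1+x_3=x_2+x_3=1$. Hence $(x_1,x_2,x_3)$ is $(1,1,0)$ or $(0,0,1)$. Let $\cS$ consist of the members of $\cT$ for which it is $(1,1,0)$.

Since $d_\tau\neq0$, the row sums of the strip $(\tau,w)$ show that the parameters of its free blocks add up to $f(\tau,w)$. For $\tau=1,2$ this says that $\omega_\tau(w)$ members of $\cS$ have $w_\tau=w$. For $\tau=3$ it says that, of the $N_3(w)$ members of $\cT$ with $w_3=w$, exactly $\omega_3(w)$ lie in $\cS$. So $\cS$ is a matching.

\textbf{Claim 4:} A matching $\cS$ yields a solution.

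Fill all blocks with optimal patterns. Use the parameters $(1,1,0)$ in the strips $\theta$ belonging to $\cS$, and $(0,0,1)$ in the others. The block constraints hold, and the row sums and group sums are those in \eqref{eq:sums}. Within each group of each vertical strip, apply transfers until the column sums differ by at most one. After permuting the columns of the group, they have the prescribed sums.

Claims 3 and 4 prove the lemma.
\end{proof}

We will mostly use the \emph{finest} grouping $A_t=\{t\}$, for which all numbers in $[\ell]_0$ are breakpoints. By Lem.~\ref{lem:link}(i), an endpoint $\nu$ then links two distinct columns $t,t'$ whenever
\begin{equation}\label{eq:fine}
t+t'-1\leq\nu\leq t+t'-1+(k-2)\ell.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:gray}, hard cases]
Suppose that none of (a)--(d) holds. In each case we find three pairwise linked groups and apply Lem.~\ref{lem:triangle}.

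\emph{Case 1: $k\geq3$ and $W$ contains some $\nu\in[4,k\ell-4]$.} Put $t:=\min\{\ell-2,\lfloor\nu/2\rfloor-1\}\geq1$. Then
\[
2t+2\leq\nu\leq2t+(k-2)\ell.
\]
The upper bound reads $\nu\leq k\ell-4$ if $t=\ell-2$, and otherwise follows from $\nu\leq2t+3$. By \eqref{eq:fine}, $\nu$ links any two of the columns $t,t+1,t+2$.

\emph{Case 2: $k\geq3$, and $a,k\ell-b\in W$ for some $a,b\in\{2,3\}$ with $a+b\geq k+2$.} We transpose, and then have $k\geq3$, $\ell\in\{3,4\}$ and $a+b\geq\ell+2$.

Let $\ell=3$. By \eqref{eq:fine}, $a$ links the columns $1,2$, and $3k-b$ links the columns $2,3$. One of these two values is $3$ or $3k-3$, and it links the columns $1,3$.

Let $\ell=4$, so that $a=b=3$. Use the groups $\{1\},\{2\},\{3,4\}$, with $(o_1,o_2,o_3)=(0,1,2)$, and apply Lem.~\ref{lem:link}(i). The value $3$ links the groups $1,2$: take $x=\mu_3=1$ and all other $\mu_s=0$. It also links the groups $1,3$: take $x=1$ and all $\mu_s=0$. The value $4k-3$ links the groups $2,3$: take $x=2$ and all $\mu_s=4$.

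\emph{Case 3: $k=2$.} For $0<u<v<\ell$ consider the groups $[1,u]$, $[u+1,v]$, $[v+1,\ell]$. By Lem.~\ref{lem:link}(i), they are pairwise linked if there are $\nu_1,\nu_2,\nu_3\in W$ with
\begin{equation}\label{eq:two}
u<\nu_1<u+v,\qquad u+v<\nu_2<v+\ell,\qquad v<\nu_3<u+\ell.
\end{equation}
If $\ell\leq3$, then $\ell=3$ and $W=\{2,3,4\}$. Take $(u,v)=(1,2)$ and $(\nu_1,\nu_2,\nu_3)=(2,4,3)$.

Now let $\ell\geq4$. There are $\nu,\nu'\in W$ with $2\leq\nu'-\nu\leq\ell-2$. Suppose first that $\nu\geq4$, and put
\[
v:=\max\{\nu'-\ell+1,\ \lceil\nu/2\rceil+1\},\qquad u:=\nu+1-v.
\]
From $\nu'-\nu\leq\ell-2$ and $\nu\geq4$ we get $v<\nu$, and hence $u>0$. From $\nu+2\leq\nu'\leq2\ell-2$ we get $v<\ell$. From $2v\geq\nu+2$ we get $u<v$. Now \eqref{eq:two} holds with $\nu_1=\nu_3=\nu$ and $\nu_2=\nu'$.

By inversion, this also settles the case $\nu'\leq2\ell-4$. There remains the case $\nu\leq3$ and $\nu'\geq2\ell-3$. Then $2\ell-6\leq\ell-2$, so $\ell=4$ and $(\nu,\nu')=(3,5)$. Since (d) fails, $W$ also contains $2$, $4$ or $6$. If $2\in W$, take $(u,v)=(1,2)$ and $(\nu_1,\nu_2,\nu_3)=(2,5,3)$. The case $6\in W$ follows by inversion. If $4\in W$, take $(u,v)=(1,3)$ and $(\nu_1,\nu_2,\nu_3)=(3,5,4)$.
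\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:size}]
The case $\min\{k,\ell\}=1$ was treated after Lem.~\ref{lem:laminar}. For $2\leq k\leq\ell$ and $V=[k\ell]_0$, one of the conditions of Thm.~\ref{thm:gray} holds only if $k=\ell=2$, and then (b) holds.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:unique}]
We use a result of Bosboom et al.\ \cite[Sect.~2]{BDDHKK}. For \textsc{Numerical Matching}, deciding whether a given solution is not the only one is $\NP$-hard, and counting solutions is $\#\PP$-hard, even if one list has no repeated entries. Here solutions are sets of triples of numbers. For such instances $\cT$ has no repetitions, so the solutions are exactly our matchings.

After a transposition we have $\ell\geq3$. By \eqref{eq:fine}, the values $2,3,4$ link the columns $1,2,3$ pairwise in the finest grouping. Each of these links has exactly two heaviest patterns, and their signatures differ. So Claims 1--4 give a bijection between the matchings and the solutions of the constructed instance. It is computable in polynomial time in both directions. Membership in $\NP$ and in $\#\PP$ is clear.
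\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:pam}]
Given an instance of $\SR(2,3)$, take the lines as vertices, the line sums as degrees, and the strips as classes. Between a horizontal and a vertical strip, prescribe as many edges as the gray value of their common block. Prescribe no other edges. The graphs with these data correspond to the solutions of the instance, and Thm.~\ref{thm:size} applies.
\end{proof}

\section{Data Uncertainty}\label{sect:noise}
An uncertain gray value allows a block to gain or lose a one. This gives links to $0$, so a single link between two groups can now be enough for hardness.

\begin{proof}[Proof of Thm.~\ref{thm:noise}]
(i) For a staircase $Y$, the bounds $|Y|\geq1$, $|Y|\geq k\ell-1$ and $|Y|\geq k\ell$ say, respectively, that the pixel $(1,1)$, all pixels other than $(k,\ell)$, or all pixels are ones. Likewise, the upper bounds $k\ell-1$, $1$ and $0$ say that the pixel $(k,\ell)$, all pixels other than $(1,1)$, or all pixels are zeros. For an arbitrary pattern, each of these conditions on pixels implies the corresponding bound.

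By Lem.~\ref{lem:pre}, it therefore suffices to find an image that satisfies \eqref{eq:pre} and has certain pixels fixed. The sets of pixels in the row conditions of \eqref{eq:pre} form a laminar family, and so do those in the column conditions. Hence Lem.~\ref{lem:laminar} applies.

(ii) Here $V\neq\emptyset$, and hardness of $\SR(k,\ell,V)$ clearly carries over. So suppose that $V$ is one of the tractable sets of Thm.~\ref{thm:gray}. Then so is $V\cup\{0,1\}$. There is nothing to prove if $\cJ'=\emptyset$, and by inversion we may assume $\cJ'=\{\{0,1\}\}$.

Call a block \emph{undecided} if its interval is $\{0,1\}$. The data determine the total number of ones in the undecided blocks of each strip. By Lem.~\ref{lem:laminar} we can find gray values $y_{ij}\in\{0,1\}$ for the undecided blocks with these totals, or conclude that the instance is infeasible. We fix any such values and solve the resulting instance of $\SR(k,\ell,V\cup\{0,1\})$.

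We must show that this instance is feasible if the original one is. Take a presolution of the original instance that consists of staircases. Replace each undecided block by the staircase with $y_{ij}$ ones. A staircase $Y$ with at most one black pixel has $\rho_s(Y)=\kappa_t(Y)=|Y|$ for all $s\in[k]$ and $t\in[\ell]$. So no left-hand side in \eqref{eq:pre} changes, and we have a presolution of the new instance.

(iii) Let $\nu\in[2,k\ell-2]$ be an endpoint of a member of $\cJ$. We distinguish two cases.

\emph{Case 1: some $J\in\cJ'$ meets $[2,k\ell-2]$.} Either $J$ has an endpoint in $[2,k\ell-2]$, or $J\supseteq[1,k\ell-1]$. So we can choose $\nu$ in $J$. Then $J$ also contains $\nu-1$ or $\nu+1$, and by inversion we may assume $\nu-1\in J$.

Use the finest grouping, and choose columns $t<t'$ with $t+t'-1=\min\{\nu,2\ell-2\}$. They satisfy \eqref{eq:fine} and are thus linked. Moreover, \eqref{eq:fine} shows that $\nu-t$ and $\nu-t'$ lie in $[0,(k-1)\ell]$. So Lem.~\ref{lem:link}(ii), with $x=1$, links both $t$ and $t'$ to $0$. Now apply Lem.~\ref{lem:triangle}.

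\emph{Case 2: no member of $\cJ'$ meets $[2,k\ell-2]$.} As we are not in case (ii), $\cJ'$ consists of the two intervals $\{0,1\}$ and $\{k\ell-1,k\ell\}$. By inversion we may assume $\nu\leq k\ell/2\leq(k-1)\ell$.

Use the groups $\{1\}$ and $[2,\ell]$, with breakpoints $0,1,\ell$. By Lem.~\ref{lem:link}(ii), the interval $\{0,1\}$ links group $1$ to $0$: take $x=1$ and all $\mu_s=0$. The interval $\{k\ell-1,k\ell\}$ links group $2$ to $0$: take $x=\ell-1$ and all $\mu_s=\ell$.

To link the two groups, Lem.~\ref{lem:link}(i) requires $\nu=1+x+\mu_3+\dots+\mu_k$ with $0<x<\ell$. Write $\nu=h\ell+y$ with $y\in[\ell]$ and $h\in[k-2]_0$. If $y\geq2$, take $x=y-1$ and let $h$ of the $\mu_s$ equal $\ell$. If $y=1$, then $h\geq1$; take $x=\ell-1$, and let $h-1$ of the $\mu_s$ equal $\ell$ and one equal $1$. In both cases the remaining $\mu_s$ are $0$. Again Lem.~\ref{lem:triangle} applies.
\end{proof}

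\begin{proof}[Proof of Cor.~\ref{cor:noise}]
If $1\leq\varepsilon\leq k\ell-2$, then $\cJ_\varepsilon$ contains $J=[0,\max\{2,\varepsilon\}]$, and Thm.~\ref{thm:noise}(iii) applies to the family $\{J\}$. If $\varepsilon\geq k\ell-1$, every member of $\cJ_\varepsilon$ contains $[1,k\ell-1]$, and Thm.~\ref{thm:noise}(i) applies.
\end{proof}

\section{Final Remarks}\label{sect:final}
Theorem~\ref{thm:size} shows that the tractability of double resolution does not extend to larger blocks. It does not extend to three dimensions either. Suppose that we know the X-rays parallel to two coordinate axes and the gray values of $2\times2\times2$ cubes. We show that reconstruction is $\NP$-hard even if all gray values equal $2$.

In $3$-color tomography \cite{DGM}, an $m\times n$ grid is to be colored so that color $a\in[3]$ occurs $r^a_i$ times in row $i$ and $c^a_j$ times in column $j$. One may assume that $\sum_ar^a_i=n$, $\sum_ac^a_j=m$ and $\sum_ir^a_i=\sum_jc^a_j$. Take two layers, each an $m\times n$ array of $2\times2$ blocks. In the first layer prescribe the row sums $(n+r^1_i,r^2_i)$ and the column sums $(m+c^2_j,c^1_j)$. In the second prescribe $(r^3_i,0)$ and $(c^3_j,0)$, so that only the pixel $(1,1)$ of each block can be used.

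Give this pixel weight $1$, and give the pixel $(s,t)$ of a block in the first layer weight $4-s-t$. Every solution has total weight $3mn$, and a cube with two ones has weight at most $3$. Hence each cube contains the pixel $(1,1)$ of the first layer and exactly one of three further pixels: $(1,2)$ or $(2,1)$ of the first layer, or $(1,1)$ of the second. Reading these as the colors $1,2,3$ identifies the solutions with the required colorings.

Finally, our classification concerns images that satisfy all given constraints. It leaves the following question of approximation open. Suppose that an instance of $\SR(k,k)$ is known to be feasible. Can one find in polynomial time an image with the exact line sums whose block sums are within $\pm1$ of the gray values, or at least within a constant that does not depend on $k$?

\end{document}
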